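\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[mathscr]{eucal}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\wh}{\widehat}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Oq}{\mathbb{O}_q}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\aHC}{\widehat{\mathcal{HC}}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Prk}{\mathrm{Pr}^k}
\DeclareMathOperator{\Ind}{Ind}
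\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\title{Rationality of Exceptional $\W$-Algebras via Harish-Chandra Bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Arakawa and van Ekeren on
exceptional $\W$-algebras. First, we determine the Zhu algebra of an admissible
affine vertex algebra by a tangent space argument; semisimplicity of the Zhu
algebra of the $\W$-algebra and modular invariance follow. Second, we prove
rationality by reducing a single induced bimodule. This proof needs no
integrability hypothesis, no classification of irreducible modules and no tensor
categories.
\end{abstract}

\maketitle

\section{Introduction}

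Let $\g$ be a complex simple Lie algebra and $k=-h^\vee+p/q$ an admissible level.
The associated variety of the simple affine vertex algebra $V_k(\g)$ is the closure
of a nilpotent orbit $\Oq$ \cite{Ar15a}. For $f\in\Oq$, the simple quotient
$\W_k(\g,f)$ of the affine $\W$-algebra $\W^k(\g,f)$ of \cite{KRW} is called
\emph{exceptional}. Its conformal vector depends on a good grading
$\g=\bigoplus_{j\in\frac12\Z}\g_j$ for $f$, which we fix.

The rationality of these algebras was conjectured, in increasing generality, in
\cite{FKW,KW08,Ar15a}. Arakawa settled the principal case \cite{Ar15b}. Arakawa and
van Ekeren \cite{AvE} then proved modular invariance in general, and rationality
under an integrability hypothesis. McRae \cite{McR} removed that hypothesis by
showing that a simple self-dual lisse vertex operator algebra with semisimple Zhu
algebra is rational. Our aim is a shorter route to the two main theorems of
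\cite{AvE}. The first is the following.

\begin{mainthm}[Theorem \ref{thm:one}]\label{main1}
Let $k$ be admissible with denominator $q$, and let $f\in\Oq$. The Ramond twisted
Zhu algebra of $\W_k(\g,f)$ is semisimple. If $\mathbf L_1,\dots,\mathbf L_r$ are the
irreducible Ramond twisted modules, then the trace functions
$S_i(\tau\mid u)=\Tr_{\mathbf L_i}u_0e^{2\pi i\tau(L_0-c/24)}$, $u\in\W_k(\g,f)$,
converge to holomorphic functions on the upper half plane, and
\[
S_i\Big(\frac{a\tau+b}{c\tau+d}\ \Big|\ (c\tau+d)^{-L_{[0]}}u\Big)
=\sum_{j}\rho\begin{pmatrix}a&b\\c&d\end{pmatrix}_{ij}S_j(\tau\mid u)
\]
for a representation $\rho$ of $SL_2(\Z)$ on $\C^r$ independent of $u$.
\end{mainthm}

We prove the second without its integrability hypothesis.

\begin{mainthm}[Theorems \ref{thm:rational} and \ref{thm:summand}]\label{main2}
For $k$ and $f$ as above, $\W_k(\g,f)$ is lisse and its positive energy Ramond
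twisted modules are completely reducible. If the grading is even, then
$\W_k(\g,f)$ is rational, and each irreducible module is obtained, as a direct
summand, from the ``$-$''-reduction of an admissible $\affg$-module of level $k$.
\end{mainthm}

Two limits should be stated. For gradings that are not even we treat Ramond twisted
modules only, while \cite{McR} covers untwisted ones. Also, \cite[Theorem 7.9]{AvE}
says that under the integrability hypothesis each irreducible module is a whole
reduction, not just a summand. We recover this in Proposition \ref{prop:whole},
assuming an inclusion $G^\natural\subset G_0$ on which the proof in \cite{AvE} also
rests; see Remark \ref{rem:natural}.

Let us compare the proofs with the earlier ones. For Main Theorem \ref{main1} we
keep the plan of \cite{AvE} and quote the same general theorems of Arakawa, Losev
and Zhu. The work lies in computing the Zhu algebra of $V_k(\g)$. In \cite{AvE} one
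bounds its centre using the associated variety, filters the algebra, and analyses
the extensions in the filtration. We show instead, in one step, that the spectrum of
the centre has no tangent vectors.

For rationality, \cite{AvE} first realises all irreducible modules as reductions of
modules in a parabolic category $\BGG$. That step needs the integrability
hypothesis, the results of \cite{Ar11,Mat}, the action of the component group and
the simplicity of the reduction of $V_k(\g)$. The proof in \cite{McR} goes through
vertex tensor categories, genus one two-point functions and rigidity. We use none of
these. We induce the Zhu algebra of $V_k(\g)$ itself to $\affg$, as a bimodule. The
reduction of the result maps to every $\W_k(\g,f)$-module, and central characters
show that the image has no singular vectors of positive degree. The only
cohomological calculation is an application of the K\"unneth formula.

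Several ideas are borrowed. The use of \cite{GK} against infinitesimal deformations,
and of dominance against singular vectors, comes from \cite{Ar15b,AvE}. The splitting
of the BRST complex and the use of symmetrisation come from \cite{dBT,KW04}. Deducing
exactness from induced and coinduced modules is Arakawa's method \cite{Ar07,Ar11};
see \cite{DR} for a Whittaker version in the principal case. The final duality
argument is a form of the rationality criterion of Dong and Jiang \cite{DJ}.

\section{Admissible Weights and Harish-Chandra Bimodules}

Write $U=U(\g)$, and let $Z$ be its centre. Fix a Borel subalgebra, with Cartan
subalgebra $\h$, roots $\Delta$ and Weyl group $W$. For $\la\in\h^*$ we have the
Verma module $M(\la)$, its simple quotient $L(\la)$, the annihilator $J_\la$ of
$L(\la)$, and the central character $\gamma_\la$. The integral root system and
integral Weyl group are $\Delta(\la)$ and $W(\la)$. We call $\la$ \emph{dominant} if
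$\langle\la+\rho,\alpha^\vee\rangle\notin\Z_{<0}$ for all $\alpha>0$. In that case
$y\circ\la\le\la$ for all $y\in W(\la)$.

Let $\affg=\g[t,t^{-1}]\oplus\C K$ and $\affg_\pm=t^{\pm1}\g[t^{\pm1}]$. Hats denote
the affine versions of the notions above, and $\delta$ is the basic imaginary root.
The modules $\wh M(\la)$ and $\wh L(\la)$ have highest weight
$\wh\la=\la+k\Lambda_0$. Let $\Prk$ be the set of $\la$ such that $\wh\la$ is
admissible with integral root system isomorphic to that of $k\Lambda_0$. For
$\la\in\Prk$, both $\wh\la$ and $\la$ are regular dominant.

\begin{thm}\label{thm:affine}
\ \begin{enumerate}
\item \textup{(\cite[Main Theorem]{Ar16})} The highest weight $\affg$-modules which
are $V_k(\g)$-modules are exactly the $\wh L(\la)$, $\la\in\Prk$.
\item \textup{(\cite[Theorem 0.1]{GK})} For $\la\in\Prk$, every self-extension of the
$\affg$-module $\wh L(\la)$ splits.
\item \textup{(\cite[Theorem 2]{KK})} The simple subquotients of $\wh M(\la)$ have
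highest weights in $\wh W(\wh\la)\circ\wh\la$.
\end{enumerate}
\end{thm}

The Zhu algebra of $V_k(\g)$ is a quotient $A=U/I$ \cite{FZ}. For an $A$-module $P$,
let $\wh L(P)$ be the quotient of the induced $\affg$-module of level $k$ by its
largest graded submodule meeting $P$ trivially. It is a $V_k(\g)$-module
\cite{FZ,Zhu}. Thus $L(\la)$ is an $A$-module if and only if $\la\in\Prk$. Since an
orbit $W(\la)\circ\la$ contains only one dominant weight,
\begin{equation}\label{eq:hw}
M(\la)/IM(\la)=L(\la)\ \text{ if }\la\in\Prk,\qquad
M(\la)/IM(\la)=0\ \text{ otherwise.}
\end{equation}

Let $\HC$ be the category of finitely generated $U$-bimodules with locally finite
adjoint action. Let $\HC_\la$ consist of those killed on the right by
$\ker\gamma_\la$.

\begin{thm}[{\cite[Theorem 5.9]{BG}}]\label{thm:BG}
For dominant $\la$, the functor $\HC_\la\to\BGG$, $X\mapsto X\otimes_UM(\la)$, is
fully faithful. If $\la$ is also regular, it is an equivalence onto the category of
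modules in $\BGG$ whose weights differ from $\la$ by integral weights; in particular
it is exact.
\end{thm}

Taking morphisms out of $U/U\ker\gamma_\la$, we get a formula for the adjoint
invariants:
\begin{equation}\label{eq:inv}
X^{\g}\cong\Hom_\g\big(M(\la),X\otimes_UM(\la)\big)
\qquad(\la\text{ dominant},\ X\in\HC_\la).
\end{equation}

\section{The Zhu Algebra at Admissible Level}

\begin{thm}[cf.\ {\cite[Theorem 3.4]{AvE}}]\label{thm:zhu}
The algebra $Z/(I\cap Z)$ is a finite product of copies of $\C$, and its characters
are the $\gamma_\la$ with $\la\in\Prk$. Moreover $A\cong\prod U/J_\la$, with one
$\la\in\Prk$ for each such character.
\end{thm}

\begin{proof}
Let $R$ be $\C[\eps]/(\eps^2)$, or $\C$ with $\eps=0$. Let $\nu=\la+\eps\mu$ be an
$R$-valued weight with $\la$ dominant. Suppose that its central character
$\gamma_\nu:Z\to R$ is surjective and kills $I\cap Z$. Let $M(\nu)$ be the Verma
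module over $R$, with generator $v$, and let $P$ be its quotient by the largest
submodule meeting $Rv$ trivially. Note that $\eps$ acts as an element of $Z$. We
claim that $IP=0$.

Let $Y\in\HC$ be the image of $I$ in $\End_\C P$. The adjoint action is completely
reducible, so $Y^\g$ is the image of $I\cap Z$, which is zero. Suppose $Y\neq0$. Put
$X=\eps Y$ if this is nonzero, and $X=Y$ otherwise. Then $\eps X=0$, so
$\ker\gamma_\la$ kills $X$ on both sides, and evaluation gives a nonzero map
$X\otimes_UM(\la)\to P$. Its image meets $Rv$, so $\la$ is a weight of
$X\otimes_UM(\la)$. This module has central character $\gamma_\la$ and weights in
$\la+\Z\Delta$. As $\la$ is dominant, any vector of weight $\la$ in it is a highest
weight vector. Now \eqref{eq:inv} gives $X^\g\ne0$, a contradiction. The claim
follows.

Take $R=\C$. Every character of $Z$ is $\gamma_\la$ for some dominant $\la$. If it
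kills $I\cap Z$, the claim says that $L(\la)$ is an $A$-module, so $\la\in\Prk$.

Next suppose that $\operatorname{Spec}Z/(I\cap Z)$ has a nonzero tangent vector at
$\gamma_\la$. Since $\la$ is regular, the Harish-Chandra map
$\h^*\to\operatorname{Spec}Z$ is \'etale at $\la$. So the tangent vector is
$\gamma_{\la+\eps\mu}$ for some $\mu\ne0$. By the claim, $\wh L(P)$ is a
$V_k(\g)$-module, and $\eps$ acts on it by functoriality. Both $\eps\wh L(P)$ and
$\wh L(P)/\eps\wh L(P)$ are highest weight modules, generated by $\eps v$ and $v$. By
Theorem \ref{thm:affine}(1), $\wh L(P)$ is a self-extension of $\wh L(\la)$. It does
not split, because $\h$ is not diagonalisable on $Rv$. This contradicts Theorem
\ref{thm:affine}(2). Hence all tangent spaces of the finitely generated algebra
$Z/(I\cap Z)$ vanish, which proves the first assertion.

It follows that $A=\prod A/A\ker\gamma_\la$. By \eqref{eq:hw}, the surjection
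$A/A\ker\gamma_\la\to U/J_\la$ becomes the identity of $L(\la)$ after tensoring with
$M(\la)$. It is an isomorphism by Theorem \ref{thm:BG}.
\end{proof}

\section{Semisimplicity and Modular Invariance}

Let $x_0\in\g$ define the grading, so that $f\in\g_{-1}$, and put $\chi=(f|\cdot)$.
Let $\{u_\alpha\}$ be a homogeneous basis of $\g_{>0}$, with structure constants
$c_{\alpha\beta}^\gamma$. The BRST complex $C$ of \cite{KRW} is the tensor product of
the universal affine vertex algebra $V^k(\g)$ with a ghost algebra. The latter has
odd generators $\varphi_\alpha,\varphi^\alpha$ and even generators $\Phi_v$,
$v\in\g_{1/2}$. The differential is $Q=d_{(0)}$, where
\[
d=\sum_\alpha\big(u_\alpha+\chi(u_\alpha)+\Phi_{u_\alpha}\big)\varphi^\alpha
-\tfrac12\sum c_{\alpha\beta}^\gamma\,\varphi_\gamma\varphi^\alpha\varphi^\beta
\qquad(\Phi_v=0\text{ for }v\in\g_{\ge1}).
\]
The field $d$ has conformal weight $1$ and anticommutes with itself. The cohomology
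of $C$ is $\W^k=\W^k(\g,f)$. Replacing $V^k(\g)$ by $V_k(\g)$ gives a vertex algebra
$\W=H^0_f(V_k(\g))$.

The zero modes of the ghosts generate $\CD\otimes\Cl$, where $\CD$ is the Weyl
algebra of $\g_{1/2}$ and $\Cl$ is the Clifford algebra of $\g_{>0}\oplus\g_{>0}^*$.
The formula for $d$ defines an element $\bar d\in U\otimes\CD\otimes\Cl$ of square
zero. For $X\in\HC$ put
\[
H_f^\bullet(X)=H^\bullet(X\otimes\CD\otimes\Cl,\ \ad\bar d).
\]
We write $A(V)$ for the Ramond twisted Zhu algebra of $V$. The following general
results are used here, as in \cite[\S4]{AvE}, for any good grading.

\begin{thm}\label{thm:known}
Let $f\in\Oq$.
\begin{enumerate}
\item \textup{(\cite{Ar15a})} $\W$ is a nonzero lisse quotient of $\W^k$, and
$\Var(I)\subset\overline{\Oq}$.
\item \textup{(\cite[Theorem 3.2]{Ar15b})} $H^i_f(X)=0$ for $X\in\HC$ and $i\ne0$. So
$H_f^0$ is exact on $\HC$.
\item \textup{(\cite{DSK}, \cite[Theorem 8.1]{Ar15b})} The natural maps
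$A(\W^k)\to H^0_f(U)$ and $A(\W)\to H_f^0(A)$ are isomorphisms.
\item \textup{(\cite{Los})} If $J\subset U$ is primitive and
$\Var(J)\subset\overline{\Oq}$, then $H^0_f(U/J)$ is a finite dimensional semisimple
algebra. It is zero if the inclusion is strict.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:one}
The algebra $A(\W)$ is finite dimensional and semisimple, and Main Theorem
\ref{main1} holds.
\end{thm}

\begin{proof}
By Theorems \ref{thm:zhu} and \ref{thm:known}, $A(\W)=\prod H^0_f(U/J_\la)$ is finite
dimensional and semisimple. So the quotient $\W_k(\g,f)$ of $\W$ is lisse and has
semisimple Zhu algebra. These two conditions give the convergence and the
transformation law, by Zhu's theorem \cite{Zhu} in the form of
\cite[Theorem 1.3 and the remarks after it]{vE}.

For $u$ of non-integral weight the action in \cite{vE} is only projective, but here
the traces of such $u$ vanish. Indeed, $f$ is distinguished, hence even, in a Levi
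subalgebra containing $x_0$. So the centre of that subalgebra contains an element
$y\in\g_0^f$ such that $\ad(x_0-y)$ has integer eigenvalues. If $J$ is the current
attached to $y$, the eigenvalues of $J_{(0)}$ agree with conformal weights modulo
$\Z$. Thus $u=J_{(0)}u'$ for some $u'$, and $u_0=[J_0,u'_0]$ has trace zero in each
degree.
\end{proof}

\section{Reduction of Induced and Coinduced Bimodules}\label{sec:red}

From now on a \emph{module} over a $\frac12\Z$-graded vertex superalgebra $V$ is a
positive energy Ramond twisted module. Thus $M=\bigoplus_{n\ge0}M_n$, and a vector $a$
of weight $\Delta_a$ acts by a field $\sum_{n\in\Z}a_nz^{-n-\Delta_a}$ with
$a_nM_m\subset M_{m-n}$. Submodules are graded. A vector is \emph{singular} if it is
killed by all $a_n$ with $n>0$. The zero modes make the singular vectors an
$A(V)$-module. The Borcherds identity gives
\begin{equation}\label{eq:modes}
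\begin{gathered}
{}[a_m,b_n]=\sum_{j\ge0}\binom{m+\Delta_a-1}{j}(a_{(j)}b)_{m+n},\qquad
(\partial a)_n=-(n+\Delta_a)a_n,\\
\sum_{j\ge0}\binom{\Delta_a}{j}(a_{(j-1)}b)_n
=\sum_{i\le0}a_ib_{n-i}+(-1)^{|a||b|}\sum_{i>0}b_{n-i}a_i .
\end{gathered}
\end{equation}

For a finite dimensional graded subspace $R\subset V$, let $S_\pm(R)$ be the
supersymmetric algebra of $t^{\pm1}R[t^{\pm1}]$. For $s\in S_\pm(R)$ let $\sigma(s)$
be the operator obtained by replacing $rt^n$ with $r_n$ and averaging, with signs,
over all orders of the factors. Call a vector of $V$ \emph{decomposable} if it is a
sum of derivatives and of products $a_{(-1)}b$ with $\Delta_a,\Delta_b>0$.

\begin{lemma}\label{lem:pbw}
Let $V$ be strongly generated by a space $R$ with a homogeneous basis
$r_1,\dots,r_m$ of positive weights. Let $M$ be generated by a subspace
$T\subset M_0$ that is stable under zero modes. Then
\[
\sigma_R:S_-(R)\otimes T\to M,\qquad s\otimes x\mapsto\sigma(s)x,
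\]
is surjective. Suppose it is bijective. If $r_i'$ has the weight and parity of $r_i$,
and $r_i'-r_i$ is decomposable, then $\sigma_{R'}$ is bijective for the span $R'$ of
the $r_i'$.
\end{lemma}

\begin{proof}
Let $F_pM$ be the span of the vectors $a^1_{n_1}\cdots a^l_{n_l}x$ with $a^i\in V$,
$x\in T$ and $\sum\Delta_{a^i}\le p$. The mode $a_n$ induces an operator $\bar a_n$ of
degree $\Delta_a$ on $\gr M$. By \eqref{eq:modes} these operators supercommute. If
$n\ge0$ and $\Delta_a>0$, then $\bar a_n$ kills $T=F_0M$, and so it vanishes. Again by
\eqref{eq:modes}, for $\Delta_a,\Delta_b>0$,
\[
\overline{(\partial a)}_n=0,\qquad
\overline{(a_{(-1)}b)}_n=\sum_{i+j=n,\ i,j<0}\bar a_i\bar b_j .
\]
Filter $S_-(R)$ by total conformal weight. These formulas show that $\gr\sigma_R$ is
onto, so $\sigma_R$ is onto in each filtration degree. If $\sigma_R$ is bijective,
then so is $\gr\sigma_R$. The formulas also give
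$\gr\sigma_{R'}=\gr\sigma_R\circ(\theta\otimes1)$, where the algebra map $\theta$
sends $r_i't^{-n}$ to $r_it^{-n}$ plus terms of higher polynomial degree. Since
$\theta$ preserves the grading by powers of $t$, whose components are finite
dimensional, it is an isomorphism.
\end{proof}

We now choose generators of $C$ on which $Q$ acts linearly. We need the following
facts from \cite[(2.4), (2.6), \S4 and Theorem 4.1]{KW04}. For $y\in\g_{<0}$ put
$\varphi^y=\sum_\alpha(y|u_\alpha)\varphi^\alpha$.
\begin{enumerate}
\item[(a)] There are fields $J^v$, $v\in\g_{\le0}$, such that $J^v-v$ lies in the
ghost algebra. So does $Q\varphi_\alpha-u_\alpha$.
\item[(b)] The span $R$ of the $J^v$, $\Phi_v$ and $\varphi^\alpha$ has positive
weights, and strongly generates a $Q$-stable vertex subalgebra $C^-$.
\item[(c)] $QJ^v-\varphi^{[f,v]}$ is decomposable in $C^-$, and
$Q\Phi_v=\pm\varphi^{[f,v]}$.
\item[(d)] $\W^k$ is the algebra of cocycles of ghost number zero in $C^-$. It is
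strongly generated by fields $W^v$, $v\in\g^f$, with $W^v-J^v$ decomposable in $C^-$.
\end{enumerate}
Let $R^W$ be the span of the $W^v$. Let $R^c$ be the span of all $\Phi_v$ and of the
$J^v$ with $v$ in a graded complement to $\g^f$ in $\g_{\le0}$. Put
\[
R'=R^W\oplus R^c\oplus QR^c,\qquad
R''=\operatorname{span}\{\varphi_\alpha,\,Q\varphi_\alpha\}.
\]
As the grading is good, $\ad f$ induces an isomorphism $\g_{\le1/2}/\g^f\to\g_{<0}$.
So by (c) and (d), $R'$ is obtained from $R$ as in Lemma \ref{lem:pbw}. Both $R'$ and
$R''$ are $Q$-stable, and
\begin{equation}\label{eq:linear}
H^\bullet(R',Q)=R^W,\qquad H^\bullet(R'',Q)=0 .
\end{equation}

Let $\aHC$ be the category of graded $\affg$-modules $M=\bigoplus_{n\ge0}M_n$ of level
$k$, with a commuting right action of $U$ such that every $M_n$ lies in $\HC$. The
functor $M\mapsto M_0$ has a left adjoint $\Ind$ and a right adjoint $\Coind$, with
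\[
(\Ind X)_n=U(\affg_-)_n\otimes X,\qquad(\Coind X)_n=\Hom_\C(U(\affg_+)_n,X).
\]
Here $U(\affg_\pm)_n$ has degree $\pm n$ in $t$. Let $\mathcal F$ be the module over
the ghost algebra freely generated from $\CD\otimes\Cl$ by the negative modes. For
$M\in\aHC$, the space $C(M)=M\otimes\mathcal F$ is a $C$-module, on which $v\in\g$
acts by $v_n=vt^n+k(x_0|v)\delta_{n,0}$. It has a commuting right action of
$U\otimes\CD\otimes\Cl$. Define a differential on it by
\[
Q_M(m)=d_0m-(-1)^{|m|}m\bar d,\qquad\text{so that}\qquad[Q_M,a_n]=(Qa)_n\quad(a\in C).
\]
The cohomology $H^\bullet(M)$ is a $\W^k$-module. If $M$ vanishes in degrees below
$n$, then $Q_M$ acts on $C(M)_n$ as $\ad\bar d$, so $H^\bullet(M)_n=H_f^\bullet(M_n)$.

\begin{prop}\label{prop:ind}
Let $X\in\HC$. Then $H^i(\Ind X)=H^i(\Coind X)=0$ for $i\ne0$. Moreover
\begin{enumerate}
\item $\sigma_{R^W}:S_-(R^W)\otimes H^0_f(X)\to H^0(\Ind X)$ is bijective;
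\item $H^0(\Coind X)$ has no nonzero singular vector of positive degree.
\end{enumerate}
\end{prop}

\begin{proof}
Put $T=X\otimes\CD\otimes\Cl$, and consider
\begin{equation}\label{eq:free}
S_-(R'')\otimes S_-(R)\otimes T\to C(\Ind X),\qquad
s\otimes s'\otimes x\mapsto\sigma(s)\sigma(s')x .
\end{equation}
Filter the target by the PBW filtration of $U(\affg_-)$. By (a), the negative modes
of $Q\varphi_\alpha$ and $J^v$ act on the associated graded space as multiplication
by the generators of $S(\affg_-)$. The negative ghost modes act freely on
$\mathcal F$. Hence \eqref{eq:free} is bijective. By Lemma \ref{lem:pbw}, applied to
the $C^-$-module generated by $T$, it remains bijective when $R$ is replaced by $R'$.
It is then an isomorphism of complexes, because $R'$ and $R''$ are $Q$-stable and
symmetrisation commutes with derivations. The K\"unneth formula, \eqref{eq:linear} and
Theorem \ref{thm:known}(2) give the assertions about $\Ind X$.

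The graded dual of $C(\Coind X)$ is freely generated from $T^*$ by the transposes of
the positive modes of the currents and ghosts. The proof of Lemma \ref{lem:pbw} uses
\eqref{eq:modes} only modulo terms of lower weight, where the order of factors does
not matter. So it applies to the transposed modes, and the transposed version of
\eqref{eq:free}, with $R'$, is bijective. That is, the map of complexes
\[
C(\Coind X)_n\to\Hom_\C\big((S_+(R'')\otimes S_+(R'))_n,\,T\big),\qquad
m\mapsto\big(s\otimes s'\mapsto\pm\sigma(s')\sigma(s)m\big),
\]
is bijective for every $n$. By the K\"unneth formula, the positive modes of $\W^k$
identify $H^i(\Coind X)_n$ with $\Hom_\C(S_+(R^W)_n,H_f^i(X))$. The remaining
assertions follow.
\end{proof}

\begin{cor}\label{cor:exact}
\ \begin{enumerate}
\item The functor $H^0$ is exact on $\aHC$.
\item If $M\in\aHC$ is generated in degrees below $n$, then so is $H^0(M)$.
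\item For a $\W^k$-module $\mathbf M$, every $A(\W^k)$-linear map
$H_f^0(X)\to\mathbf M_0$ extends to a homomorphism $H^0(\Ind X)\to\mathbf M$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Fix $n$. We show that $H^i(M)_n=0$ for $i\ne0$, by descending induction on the
lowest degree $a$ of $M$. For $a>n$ there is nothing to prove. With the evident shifts
of degree, the maps $\Ind M_a\to M$ and $M\to\Coind M_a$ have kernels and cokernels of
lowest degree greater than $a$. By Proposition \ref{prop:ind} and the long exact
sequences, the first map gives the vanishing for $i>0$ and the second for $i<0$.

(2) Such an $M$ has a finite filtration whose subquotients are quotients of induced
objects starting in degrees below $n$. Apply (1) and Proposition \ref{prop:ind}(1).

(3) The graph of the map generates a submodule of $H^0(\Ind X)\oplus\mathbf M$. By
Lemma \ref{lem:pbw} and Proposition \ref{prop:ind}(1), this submodule projects
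isomorphically onto the first summand.
\end{proof}

\section{Rationality of Exceptional $\W$-Algebras}

\begin{lemma}\label{lem:link}
Let $M$ be a subquotient of $\Ind A$ in $\aHC$ which vanishes in degrees below $n$,
where $n>0$. Then $(I\cap Z)M_n=M_n$.
\end{lemma}

\begin{proof}
Suppose that $X=M_n/(I\cap Z)M_n$ is nonzero. The right action of $U$ on $\Ind A$
factors through $A$. By Theorem \ref{thm:zhu}, all the bimodules in question are
therefore direct sums of objects of the categories $\HC_\la$, $\la\in\Prk$. By Theorem
\ref{thm:BG} the functors $-\otimes_UM(\la)$ are exact on them, and
$X\otimes_UM(\la)\ne0$ for some $\la\in\Prk$. Let $L(\mu)$ be a composition factor of
$X\otimes_UM(\la)$. It is killed by $I\cap Z$, so $\mu=w\circ\la'$ with $w\in W$ and
$\la'\in\Prk$.

By exactness, $M\otimes_UM(\la)$ is a subquotient of $\Ind L(\la)$, hence of
$\wh M(\la)$. Its lowest component lies in degree $n$ and has $L(\mu)$ as a
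composition factor. Theorem \ref{thm:affine}(3) gives $\wh\mu-n\delta=y\circ\wh\la$
for some $y\in\wh W(\wh\la)=\wh W(\wh\mu)$. Then $y'=w^{-1}y^{-1}w$ lies in
$\wh W(\wh\la')$, and
\[
y'\circ\wh\la'=w^{-1}\circ\wh\la+n\delta .
\]
But $\wh\la'$ is dominant, so $y'\circ\wh\la'\le\wh\la'$. Comparing coefficients of
$\delta$ gives $n\le0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:top}
A $\W$-module $\mathbf M$ generated in degree zero is a direct sum of irreducible
modules generated in degree zero.
\end{prop}

\begin{proof}
Let $N$ be the kernel of the canonical map $\Ind A\to\Coind A$, so that $N_0=0$. By
exactness, $\mathbf L=H^0(\Ind A)/H^0(N)$ embeds in $H^0(\Coind A)$. By Proposition
\ref{prop:ind}, $\mathbf L$ is generated by $\mathbf L_0=A(\W)$, and every nonzero
submodule meets $\mathbf L_0$. Since $A(\W)$ is semisimple, $\mathbf L$ is a sum of
irreducible modules generated in degree zero.

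Let $v\in\mathbf M_0$. By Corollary \ref{cor:exact}(3), the map $A(\W)\to\mathbf M_0$,
$a\mapsto av$, extends to $\pi:H^0(\Ind A)\to\mathbf M$. It suffices to show that $\pi$
kills $H^0(N)$, for then $v$ lies in a quotient of $\mathbf L$.

If not, let $n>0$ be minimal with $E=\pi(H^0(N)_n)\ne0$. Then $E$ consists of singular
vectors of a $\W$-module. So it is a module over $A(\W)=H^0_f(A)$, and the image of
$I\cap Z$ in $H_f^0(U)$ kills it. Let $N'\subset N$ be generated by
$N_0,\dots,N_{n-1}$, and put $X=(N/N')_n$. By Corollary \ref{cor:exact}(2), $\pi$
kills $H^0(N')$. Hence $E$ is a quotient of $H^0(N/N')_n=H_f^0(X)$.

Let $z_1,\dots,z_m$ generate the ideal $I\cap Z$ of $Z$. By Lemma \ref{lem:link}, the
bimodule map $(z_1,\dots,z_m):X^{\oplus m}\to X$ is onto. It remains so after applying
$H^0_f$. Therefore $E=(I\cap Z)E=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:rational}
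All modules over $\W$, and hence over $\W_k(\g,f)$, are completely reducible. If the
grading is even, then $\W=\W_k(\g,f)$, and this vertex algebra is rational and lisse.
\end{thm}

\begin{proof}
Let $\mathbf M$ be a $\W$-module and $\mathbf M^*=\bigoplus\mathbf M_n^*$ its
contragredient. Let $\mathbf M'\subset\mathbf M$ and $\mathbf S\subset\mathbf M^*$ be
the submodules generated in degree zero. Let $\mathbf M''\subset\mathbf M$ be the
annihilator of $\mathbf S$, so that $\mathbf M''_0=0$.

By Proposition \ref{prop:top}, $\mathbf S=\bigoplus\mathbf L_i\otimes V_i$, where the
$\mathbf L_i$ are irreducible and generated in degree zero, and the $V_i$ are vector
spaces. There are finitely many $\mathbf L_i$, and their graded components are finite
dimensional, by Theorem \ref{thm:one} and Lemma \ref{lem:pbw}. So
$\mathbf M/\mathbf M''$ embeds in $\mathbf S^*=\bigoplus\mathbf L_i^*\otimes V_i^*$, and
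is therefore generated in degree zero. Thus $\mathbf M=\mathbf M'+\mathbf M''$. By
Proposition \ref{prop:top}, $\mathbf M'$ is completely reducible and
$\mathbf M'\cap\mathbf M''=0$. Now shift the grading of $\mathbf M''$ and repeat. Each
degree of $\mathbf M$ is exhausted after finitely many steps, so $\mathbf M$ is
completely reducible.

For an even grading, Ramond twisted modules are ordinary positive energy modules. In
particular $\W$ is a completely reducible module over itself. It is generated by
$\W_0=\C$, so it is simple. It is lisse by Theorem \ref{thm:known}(1).
\end{proof}

\section{Irreducible Modules and the ``$-$''-Reduction}

In this section the grading is even. Put $\n=\g_{>0}$ and
$\n_\chi=\{x+\chi(x)\mid x\in\n\}$. For a graded $\affg$-module $M$ of level $k$,
repeat the construction of $C(M)$, with $\Cl$ replaced by its module $\Lambda(\n)$ and
with differential $d_0$. The cohomology $H_-^\bullet(M)$ is the ``$-$''-reduction of
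\cite{FKW,Ar11}, up to an automorphism of $\g$ exchanging $\g_{>0}$ and $\g_{<0}$. We
absorb this automorphism by taking our Borel subalgebra inside $\g_{\le0}$. In degree
zero the complex computes the homology of $\n$ with coefficients in
$M_0\otimes\C_\chi$, so $H^0_-(M)_0=M_0/\n_\chi M_0$. If $M$ is a $V_k(\g)$-module,
then $H^0_-(M)$ is a $\W$-module.

\begin{thm}\label{thm:summand}
For a generic choice of the Borel subalgebra in $\g_{\le0}$, every irreducible
$\W_k(\g,f)$-module is a direct summand of $H_-^0(\wh L(\la))$ for some $\la\in\Prk$.
\end{thm}

\begin{proof}
Let $e$ be one of the finitely many primitive central idempotents of $H^0_f(A)$. We
have $H_f^0(A)=(A/\n_\chi A)^{\ad\n}$, acting on coinvariants by left multiplication
\cite[Proposition 3.4, with sides exchanged]{Ar15b}. So $P=e(A/\n_\chi A)$ is a
nonzero cyclic right $A$-module with a compatible action of $\exp\n$.

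By \cite{BB}, a nonzero finitely generated $U$-module has nonzero coinvariants for the
nilradical of a generic Borel subalgebra. A generic Borel subalgebra is conjugate
under $\exp\n$ to one inside $\g_{\le0}$, so $P$ has nonzero coinvariants for ours.
Since $I\cap Z$ has finite codimension in $Z$, the algebra $U(\h)$ acts on them through
a finite dimensional quotient. Hence $P\otimes_UM(\la)\ne0$ for some $\la$. By
\eqref{eq:hw}, $\la\in\Prk$ and
\[
eH^0_-(\wh L(\la))_0=P\otimes_AL(\la)=P\otimes_UM(\la)\ne0 .
\]
By Theorem \ref{thm:rational}, the irreducible module belonging to $e$ is a summand of
$H^0_-(\wh L(\la))$.
\end{proof}

This completes the proof of Main Theorem \ref{main2}. We close with the sharper
identification given in \cite{AvE}, for which we use the same three facts about $\g$
as that paper. Let $G_0$ be the centraliser of $x_0$ in the adjoint group, and
$G^\natural$ the centraliser of an $\mathfrak{sl}_2$-triple through $f$ compatible with
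the grading.

\begin{prop}\label{prop:whole}
Suppose that each ideal $J_\la$ with $\la\in\Prk$ and $\Var(J_\la)=\overline{\Oq}$ can
be represented by a weight $\la\in\Prk$ for which $L(\la)$ is $\g_0$-integrable. For
these $\la$, the modules $H^0_-(\wh L(\la))$ are irreducible. If
$G^\natural\subset G_0$, they exhaust the irreducible $\W_k(\g,f)$-modules, and there
is exactly one for each such ideal.
\end{prop}

\begin{proof}
Let $\Delta_0\subset\Delta(\la)$ be the root system of $\g_0$. For regular dominant
$\la$ one has $\dim\Var(J_\la)=|\Delta|-|\Delta(\la)|$ \cite[Corollary 3.5]{Jos}. As
$\dim\Oq=|\Delta|-|\Delta_0|$, we get $\Delta(\la)=\Delta_0$.

Consider the category of $\g_0$-integrable modules in $\BGG$ whose weights differ from
$\la$ by integral weights. Since $\Delta(\la)=\Delta_0$, its simple objects are
parabolic Verma modules. So all its objects are free over $U(\n)$ and have no higher
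homology. The proofs of Proposition \ref{prop:ind} and Corollary \ref{cor:exact} thus
apply with this category in place of $\HC$. They show that $H^0_-(\wh L(\la))$ is
generated by $E_\la=L(\la)/\n_\chi L(\la)$. When $\Delta(\la)=\Delta_0$, the module
$E_\la$ is simple by \cite{Mat}. So $H^0_-(\wh L(\la))$ is irreducible by Proposition
\ref{prop:top}.

Finally, $G^\natural$ permutes the simple $H_f^0(U/J_\la)$-modules transitively
\cite{Los}. Twisting by $G_0$ preserves the isomorphism class of $L(\la)$. So if
$G^\natural\subset G_0$, then $E_\la$ is the only simple $H_f^0(U/J_\la)$-module.
\end{proof}

\begin{rem}\label{rem:natural}
The inclusion $G^\natural\subset G_0$ is invoked in the proof of
\cite[Theorem 7.3]{AvE}. It holds for Dynkin gradings and in type $A$, which covers
the type $A$ and subregular algebras studied there. It does not hold for every good
even grading: for subregular $f\in\mathfrak{sp}_4$, the group $G^\natural$ exchanges
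two such gradings. For this reason we have made it explicit. It plays no part in the
proofs of Main Theorems \ref{main1} and \ref{main2}.
\end{rem}

\end{document}
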